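# Soliton resolution for two-level systems with nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance behavior of real optical pulses on a continuous-wave background in an uninverted two-level medium with a symmetric, inhomogeneously broadened line. The input may be any real, square-integrable perturbation of the background that is switched on at a finite time. We first show that the $L^2$ distance from the background never increases upon propagation. We then prove that, in every cone $t\le\tau_*z$, the pulse resolves into solitons and breathers, plus a remainder that tends to zero locally in $L^2$, uniformly over the cone. The emerging waves carry exactly the discrete eigenvalues of the input that correspond to speeds in the cone. No smallness, smoothness, weighted decay or spectral assumption is made, and the front of the radiation is included. In particular, rational solitons never emerge.

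## 1. Introduction

A light pulse that enters a resonant absorber splits into solitons, while the rest of its energy is left behind in the atoms. This phenomenon, self-induced transparency [3], is described by the Maxwell-Bloch equations (MBEs). It was explained by the inverse scattering transform (IST) in [4].

Biondini, Gabitov, Kovačič and Li [1] (see also [2]) extended the IST to pulses on a nonzero background. They assumed finitely many simple eigenvalues and set aside singularities on the continuous spectrum. They found traveling-wave, oscillatory, periodic and rational solutions. They also argued that an uninverted medium is stable, because the reflection coefficient decays on the real spectral axis. On the branch cut, however, the reflection coefficient keeps a constant modulus. That part of the radiation is not absorbed, and the fate of the field itself was left undetermined.

The IST has since been developed for one-sided backgrounds [5], coupled systems [6] and periodic inputs [9]. On zero background, well-posedness for weighted Sobolev data was proved in [7], and sharp-line asymptotics without solitons in [8]. For the modified Korteweg-de Vries equation, which has the same scattering problem, steepest descent gives soliton resolution for generic weighted data [10] and asymptotics for step-like data [11]. Soliton resolution for rough data has recently been studied for the Benjamin-Ono equation [12,13], whose Lax operator is self-adjoint. We know of no published nonlinear stability or soliton resolution theorem for the MBEs with nonzero background.

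In this work we prove both for real fields. The input is only required to be square integrable. It may therefore have multiple eigenvalues, infinitely many eigenvalues, or spectral singularities. The result is uniform across the radiation front, which is the ray associated with the branch point. There the stationary phase points merge and the speeds of small solitons accumulate.

The proof does not solve the inverse problem. We show instead that every local limit of the solution is reflectionless. This strategy comes from the work of Breimesser and Pearson [14] and Remling [15] on self-adjoint operators, and our Step 3 in Section 5 adapts their comparison argument. We also use the diagonal Green function and the equicontinuity argument of Killip and Vişan [17], the semicontinuity argument of Deift and Killip [16], a case of Levinson's log-log theorem [18], and a profile decomposition in the manner of [20].

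The main obstacle is that the scattering problem is not self-adjoint. Two facts overcome it. The first is an exact energy identity with a positive flux. The second is that, near the branch cut and the branch point, the Green matrix differs from a Herglotz function by a term that is bounded uniformly in $t$ and $z$.

The paper is organized as follows. Section 2 introduces the equations, states the results and derives the energy identity. Section 3 treats the direct problem for $L^2$ potentials, and Section 4 the propagation of the spectral quantities. In Section 5 we identify the limits along rays, and in Section 6 we prove soliton resolution. Section 7 contains some final remarks. A function-theoretic lemma is proved in the Appendix.

## 2. Preliminaries

### 2.1 The Maxwell-Bloch equations and their real reduction

In the notation of [1], the MBEs are
$$q_z=-\int_{\mathbb R}P\,g(\lambda)\,d\lambda,\qquad D_t=2\,\mathrm{Re}(q^*P),\qquad P_t=2i\lambda P-2qD,$$
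where $t$ is the retarded time and $z\ge0$ is the propagation distance. We scale the background amplitude to $1$ and write $q=1+u$. We assume the following throughout.

- The line shape $g$ is even and integrable, and has a positive lower bound on every compact set. Lorentzian and Gaussian lines qualify.
- The input $u_0=u(\cdot,0)$ is real, belongs to $L^2(\mathbb R)$, and vanishes for $t<0$.
- For $t\le0$ the system is in the uninverted background state of [1]. That is, $u=0$, $D=-\lambda/\gamma$ and $P=i/\gamma$, with $\gamma=\mathrm{sign}(\lambda)\sqrt{\lambda^2+1}$.

The equations are compatible with $q=q^*$, $D(-\lambda)=D(\lambda)$ and $P(-\lambda)=P^*(\lambda)$. With $P=U+iV$, they reduce to
$$u_z=-2\int Ug\,d\lambda,\qquad U_t=-2\lambda V-2qD,\qquad V_t=2\lambda U,\qquad D_t=2qU. \tag{2.1}$$
Here and below, integrals in $\lambda$ run over $(0,\infty)$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$.

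### 2.2 Lax pair, spectral variables and delay

Let $\sigma_j$ be the Pauli matrices and $J=i\sigma_2$. The Lax pair is $\phi_t=X\phi$, $\phi_z=M\phi$, with
$$X=-\kappa\sigma_3+qJ,\qquad M=-\int\frac{\kappa(D\sigma_3+U\sigma_1)+\lambda VJ}{\lambda^2+\kappa^2}\,g\,d\lambda. \tag{2.2}$$
Indeed, the numerator $N$ satisfies $N_t-[X,N]=2(\lambda^2+\kappa^2)UJ$, so that $X_z-M_t+[X,M]=0$. Both matrices are traceless, analytic for $\mathrm{Re}\,\kappa>0$, and real for real $\kappa$. The spectral parameter of [1] is $i\kappa$.

The continuous spectrum is $\Sigma=i\mathbb R\cup[-1,1]$, and $[-1,1]$ is the branch cut. For $\mathrm{Re}\,\kappa>0$ and $\kappa\notin\Sigma$ we set
$$\eta=(\kappa^2-1)^{1/2},\qquad \varepsilon=\mathrm{Re}\,\eta>0,\qquad \zeta=\kappa+\eta.$$
The map $\kappa\mapsto\eta$ is conformal onto the right half-plane, and we use either variable. Note that
$$\varepsilon\,\mathrm{Im}\,\eta=\mathrm{Re}\,\kappa\,\mathrm{Im}\,\kappa,\qquad \min(\varepsilon,|\mathrm{Im}\,\eta|)\ge\frac{\mathrm{Re}\,\kappa\,|\mathrm{Im}\,\kappa|}{1+|\kappa|}. \tag{2.3}$$
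We call $\eta$ an *eigenvalue* if $\phi_t=X\phi$ has a nonzero $L^2$ solution. Nonreal eigenvalues occur in conjugate pairs.

The background matrix $X_0=-\kappa\sigma_3+J$ has the eigenvectors $e_+=(1,\zeta)^T$ and $e_-=(\zeta,1)^T$, with $X_0e_\pm=\pm\eta e_\pm$. For $t\le0$ one has $M=-(\Omega/\eta)X_0$, where
$$\Omega=\eta\int\frac{\lambda g\,d\lambda}{\gamma(\gamma^2+\eta^2)}.$$
We define the *delay*
$$T(\eta)=\frac{\mathrm{Re}\,\Omega}{\varepsilon}=\frac12\int\Big(\frac1{|\eta+i\gamma|^2}+\frac1{|\eta-i\gamma|^2}\Big)\frac\lambda\gamma\,g\,d\lambda>0. \tag{2.4}$$
A soliton with eigenvalue $\eta$ travels along $t=T(\eta)z$. We will use the following properties.

- $T$ is continuous for $\varepsilon>0$ and up to the segment $i(-1,1)$.
- $T(\eta)$ is strictly decreasing for real $\eta>0$, and $T(ik)$ is strictly increasing for $0\le k<1$.
- $T(\eta)\to\infty$ as $\eta\to ik$ with $|k|\ge1$. This follows from Fatou's lemma, the identity $(\lambda/\gamma)d\lambda=d\gamma$, and the lower bound on $g$.

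The ray $t=T(0)z$ is the radiation front.

### 2.3 Main results

**Theorem 1.** *The MBEs have a unique solution with $u\in C([0,\infty);L^2_{\rm loc})$, and $u$ is real. The norm $\|u(\cdot,z)\|$ is nonincreasing in $z$. The eigenvalues and their multiplicities are independent of $z$.*

A *finite multi-soliton* is a potential obtained from $u=0$ by finitely many Darboux transformations at points off $\Sigma$ (Section 3.3). A *multi-soliton* is a finite multi-soliton or, if it has infinitely many eigenvalues, a uniform limit of finite ones. One simple real eigenvalue gives the real traveling waves of [1],
$$\frac{2\eta^2}{1\pm\kappa\cosh 2\eta(t-t_0)}.$$
One simple conjugate pair gives a breather. We measure errors by
$$[f]_s=\sup_{t\le s}\|f\|_{L^2(t,t+1)}.$$

**Theorem 2 (soliton resolution).** *Let $\tau_*>0$ differ from the delays of all eigenvalues of $u_0$, and let $z_n\to\infty$. After passing to a subsequence, there is an at most countable, possibly empty, family of nonzero multi-solitons $v^l$ and positions $t_n^l$ with the following properties.*

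*(a) One has $t_n^l/z_n\to\tau_l\in(0,\tau_*)$, and $|t_n^l-t_n^{l'}|\to\infty$ for $l\ne l'$.*

*(b) Every eigenvalue of $v^l$ has delay $\tau_l$. Counted with multiplicity, the eigenvalues of all the $v^l$ together are exactly the eigenvalues of $u_0$ with delay less than $\tau_*$.*

*(c) The remainder vanishes uniformly in the cone:*
$$\lim_{N\to\infty}\limsup_{n\to\infty}\Big[u(\cdot,z_n)-\sum_{l\le N}v^l(\cdot-t_n^l)\Big]_{\tau_*z_n}=0.$$

**Corollary 3.** *Let $\tau_*$ be as in Theorem 2. Suppose that the eigenvalues $\eta_j$ of $u_0$ with $\mathrm{Im}\,\eta_j\ge0$ and $T(\eta_j)<\tau_*$ are finite in number, simple, and have distinct delays. Then there are solitons or breathers $s_j(\cdot,z)$ with eigenvalue $\eta_j$, centered at $t=T(\eta_j)z+o(z)$, such that*
$$\Big[u(\cdot,z)-\sum_js_j(\cdot,z)\Big]_{\tau_*z}\to0,\qquad z\to\infty.$$
*In particular, if $u_0$ has no eigenvalues, then $[u(\cdot,z)]_{\tau_*z}\to0$ for every $\tau_*$.*

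### 2.4 Global solutions and the energy identity

The Bloch equations rotate the unit vector $\mathbf n=(U,V,D)$. Hence
$$|\mathbf n[u]-\mathbf n[\tilde u]|(t)\le2\int_0^t|u-\tilde u|.$$
The equation for $u_z$ is therefore a globally Lipschitz ordinary differential equation in $L^2(0,t_0)$ for each $t_0$. This gives global existence and uniqueness. The same estimate gives uniqueness for the complex system.

Let $\mathbf n_b=(0,1/\gamma,-\lambda/\gamma)$ be the background state, and let $\Delta D$ and $\Delta V$ be the deviations from it. Since $|\mathbf n|=1$,
$$F:=\Delta D-\frac{\Delta V}\lambda=\frac\gamma{2\lambda}|\mathbf n-\mathbf n_b|^2\ge0.$$
By (2.1), $F_t=2uU$, and so $(u^2)_z=-2\int F_t\,g\,d\lambda$. Integration gives
$$\int_0^tu^2(s,z)\,ds+2\int_0^z\!\!\int F(t,z',\lambda)\,g\,d\lambda\,dz'=\int_0^tu_0^2. \tag{2.5}$$
This proves Theorem 1, except for its last statement, which is part of Proposition 4.1.

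## 3. Direct problem

In this section $u$ is any real potential with $\|u\|\le K$. Unless stated otherwise, constants depend on $u$ only through $K$, and primes denote derivatives in $t$.

### 3.1 Jost solutions and Green matrix

**Jost solutions.** Let $E=(e_+,e_-)$, so that $\det E=-2\zeta\eta$. One computes
$$E^{-1}JE=\frac1\eta\begin{pmatrix}-1&-\kappa\\ \kappa&1\end{pmatrix},\qquad E^{-1}\sigma_3E=\frac1\eta\begin{pmatrix}-\kappa&-1\\1&\kappa\end{pmatrix},\qquad E^{-1}\sigma_1E=\sigma_1. \tag{3.1}$$
Put $\beta=\kappa/\eta$ and $p(t)=\eta t-\eta^{-1}\int_0^tu$. The substitution $\phi=e^pEY$ turns the scattering problem into
$$Y_+'=-\beta uY_-,\qquad Y_-'=-2(\eta-u/\eta)Y_-+\beta uY_+. \tag{3.2}$$
The left Jost solution is defined by
$$Y_+=1-\beta\int_{-\infty}^tuY_-,\qquad Y_-=\beta\mathcal K(uY_+),\qquad (\mathcal Kf)(t)=\int_{-\infty}^te^{-2p(t)+2p(s)}f(s)\,ds.$$
The kernel of $\mathcal K$ is bounded by $\exp(-\varepsilon(t-s)+\varepsilon K^2|\eta|^{-4})$. The equation for $Y_+$ is thus a contraction on any left half-line where $u$ has small norm, and (3.2) extends the solution to all $t$.

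Every solution of (3.2) satisfies
$$\tfrac12(|Y|^2)'\le-2\varepsilon|Y_-|^2+2\varepsilon|\eta|^{-2}|u||Y_-|^2+2|\beta u||Y_+||Y_-|\le u^2\big(\varepsilon|\eta|^{-4}+|\beta|^2/\varepsilon\big)|Y|^2.$$
Consequently
$$\log\frac{|Y(t)|}{|Y(s)|}\le K^2(\varepsilon^{-1}+2\varepsilon^{-3}),\qquad s<t. \tag{3.3}$$
It follows that $Y_-\in L^2$ and that $Y\to(a(\eta),0)^T$ as $t\to+\infty$.

Reversing $t$ gives the right Jost solution $e^{-p}EZ$, with $Z\to(0,1)^T$ as $t\to+\infty$, and with the same bound. One has $a=\det(Y,Z)$. The eigenvalues are the zeros of $a$, and their multiplicity is the order of the zero. By the integral equations, $Y$, $Z$ and $a$ are analytic in $\eta$ and Lipschitz continuous in $u$ on bounded subsets of $L^2$.

**Large $\eta$.** Since $\|\mathcal K\|=O(1/\varepsilon)$ for large $\varepsilon$, there is $R=R(K)$ such that $|Y_+-1|\le1/2$ for $\varepsilon\ge R$. For real $\eta\to\infty$, we have $Y_+=1+O(1/\eta)$. Also, $\mathcal K$ differs from the operator with kernel $e^{-2\eta(t-s)}$ by $O(\eta^{-5/2})$ in norm. Therefore
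$$\|u\|^2+2\eta\log a(\eta)=\int_{\mathbb R}\frac{k^2|\hat u(k)|^2}{k^2+4\eta^2}\,dk+O(1/\eta). \tag{3.4}$$

**Green matrix.** For independent vectors $\phi,\chi$, let
$$\mathcal G(\phi,\chi)=\frac{\phi\chi^T+\chi\phi^T}{\det(\phi,\chi)}.$$
This matrix depends only on the directions of $\phi$ and $\chi$. The matrix $-\mathcal GJ$ fixes $\phi$ and sends $\chi$ to $-\chi$. Define
$$G=\mathcal G(EY,EZ),\qquad H=-\eta GJ.$$
Then $H'=[X,H]$, $H^2=\eta^2$ and $H(\kappa^*)=H(\kappa)^*$, with entrywise conjugation. The poles of $H$ are exactly the eigenvalues. For $u=0$ one has $H=X_0$.

We extend $H$ to $\mathrm{Re}\,\kappa<0$ by $H(-\kappa)=JH(\kappa)J^{-1}$, and we extend $a$, $\varepsilon$ and $T$ evenly. We call $u$ *reflectionless* if $H$ continues analytically to a neighborhood of $\Sigma$. This property does not depend on $t$, because the transfer matrix of $X$ is entire in $\kappa$.

We call a family of functions *tempered* on a set if $\log|f|\le C(1+\varepsilon^{-N})$ there, with $C$ and $N$ the same for all members. By (3.3), the functions $Y$, $Z$, $a$ and $aH/(1+|\kappa|)$ are tempered.

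### 3.2 Normal families and weak limits

**Lemma 3.1.** *(i) Let $f$ be analytic on the disc $|\eta-\eta_0|\le\rho$, where $\rho\le\min(\varepsilon_0/2,1)$ and $\varepsilon_0=\mathrm{Re}\,\eta_0$. Then*
$$\log|f(\eta_0)|\le\sup\log|af|+C\rho^{-2}(1+\varepsilon_0^{-3}).$$

*(ii) Let $a_n$ correspond to potentials that are bounded in $L^2$. Let $f_n$ be analytic on an open set $O$ of the $\kappa$-plane, and let $a_nf_n$ be tempered on $O\setminus\Sigma$. Then the family $f_n$ is locally bounded in $O$.*

*Proof.* (i) The claim is clear if $\varepsilon_0\ge2R$. Otherwise, consider the disc with center $\eta_0+2R$ and radius $2R+\varepsilon_0/2$, which contains the given disc. On it, $\log|a|\le A:=C(1+\varepsilon_0^{-3})$. The function $A-\log|a|$ is nonnegative and superharmonic, and is at most $A+\log2$ at the center. Its integral over the large disc is therefore at most $CA$. Hence the mean of $-\log|a|$ over the small disc is at most $CA\rho^{-2}$. Now apply the submean inequality to $\log|f|$.

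(ii) By (i), the $f_n$ are locally tempered. Near a point of $\Sigma\setminus\{0,\pm1\}$, the quantity $\varepsilon$ dominates the distance to $\Sigma$, by (2.3). Lemma A.1(a) then gives a bound near that point. The maximum principle on small circles takes care of $0$ and $\pm1$. $\square$

**Lemma 3.2.** *Let $u_n\rightharpoonup v$ in $L^2$. Along a subsequence, $a_n\to a_\infty\not\equiv0$, and $H_n\to H_v$ locally uniformly wherever $a_\infty\ne0$.*

*Proof.* The $Y_n$ are bounded, equicontinuous in $t$ and analytic in $\eta$. A subsequence converges locally uniformly to a bounded solution of (3.2) with potential $v$. The determinant of two solutions of (3.2) is a multiple of $e^{-2p}$, which is unbounded as $t\to-\infty$. So the limit equals $s(\eta)Y_v$ for a scalar $s$. In the same way $Z_n\to\tilde sZ_v$, and hence $a_\infty=s\tilde sa_v$. The factors $s$ and $\tilde s$ cancel in $H$. Finally, $|a_\infty|\ge1/2$ for $\varepsilon\ge R$. $\square$

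**Lemma 3.3.** *The following statements hold uniformly on compact sets of $\eta$.*

*(i) If $v\in L^2$, the $f_n$ are bounded in $L^2$, and $f_n\to0$ in $L^2_{\rm loc}$, then $a[v+f_n]-a[v]\,a[f_n]\to0$.*

*(ii) If $[u]_\infty$ is small enough, independently of $K$, then $a\ne0$.*

*Proof.* (i) By Lipschitz continuity, we may assume that $v$ has compact support and that $f_n=0$ on $[-\ell_n,\ell_n]$, with $\ell_n\to\infty$. Where the potential vanishes, $Y_+$ is constant and $Y_-$ decays like $e^{-2\varepsilon t}$. Together with (3.3), this gives
$$a[v+f_n]=a[f_n^-]\,a[v]\,a[f_n^+]+o(1),$$
where $f_n^\pm$ is the restriction of $f_n$ to $\pm t>0$. Compare this with the case $v=0$.

(ii) The equation $\phi'=X_0\phi$ has an exponential dichotomy. Hence an eigenfunction satisfies $\|\phi\|_\infty\le C(\eta)[u]_\infty\|\phi\|_\infty$. $\square$

### 3.3 Darboux transformations and reflectionless potentials

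**Nonreal spectral points.** Let $\phi\ne0$ solve the scattering problem at a nonreal $\kappa_1$ with $\mathrm{Re}\,\kappa_1>0$. There are unique real functions $s_1,s_3,d_0,d_1$ of $t$ such that
$$B(\kappa)=\kappa^2+\kappa S+d_0+d_1J,\qquad S=s_1\sigma_1+s_3\sigma_3,$$
satisfies $B(\kappa_1)\phi=0$. To see this, note that the condition consists of four real linear equations. The homogeneous system $(\kappa_1S+d_0+d_1J)\phi=0$ implies $d_0^2+d_1^2=\kappa_1^2|S|^2$, where $|S|^2=s_1^2+s_3^2$. Since $\kappa_1^2\notin\mathbb R$, it has only the zero solution.

Set $\tilde u=u+2s_1$. Then $B'+BX-\tilde XB$ has the form $\kappa\hat S+\hat d_0+\hat d_1J$, and it annihilates $\phi$ at $\kappa_1$. By the same argument it vanishes, so that
$$B'=\tilde XB-BX. \tag{3.5}$$
The determinant of $B$ is real, even and monic. It therefore equals $(\kappa^2-\kappa_1^2)(\kappa^2-\kappa_1^{*2})$. Comparing coefficients, we find
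$$d_0+id_1=|\kappa_1|^2e^{i\delta},\qquad |S|^2=2d_0+2\,\mathrm{Re}\,\kappa_1^2\le4(\mathrm{Re}\,\kappa_1)^2,\qquad |\delta|<\pi. \tag{3.6}$$
The terms of orders $\kappa$ and $1$ in (3.5) give $s_3'=(\tilde q^2-q^2)/2$ and $\delta'=\tilde q-q$. Thus
$$\tilde u-u=\delta',\qquad \tilde u^2-u^2=2(s_3-\delta)'. \tag{3.7}$$
If $\phi$ is parallel to $e_\mp$, then $B=(X_0\pm\eta_1)(X_0\pm\eta_1^*)$, and
$$(s_3,\delta)=\pm(-2\varepsilon_1,\omega_1),\qquad \omega_1=\arg(|\eta_1|^2-1+2i\varepsilon_1)\in(0,\pi). \tag{3.8}$$

Now let $\phi$ be an eigenfunction. Its direction tends to $e_\mp$ as $t\to\pm\infty$. Hence
$$\|\tilde u\|^2=\|u\|^2-8\varepsilon_1-4\omega_1,\qquad \|\tilde u-u\|_\infty\le4\,\mathrm{Re}\,\kappa_1. \tag{3.9}$$
Moreover, $B$ maps the Jost solutions of $u$ to multiples of those of $\tilde u$. Its limits as $t\to\pm\infty$ yield
$$\tilde H=BHB^{-1},\qquad \tilde a=e^{c/\eta}\,\frac{(\eta+\eta_1)(\eta+\eta_1^*)}{(\eta-\eta_1)(\eta-\eta_1^*)}\,a,$$
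with $c$ a constant. The transformation therefore removes the pair $\eta_1,\eta_1^*$ once.

**Real eigenvalues.** For a real eigenvalue, take $B=-\kappa\sigma_3+\kappa_1e^{\delta J}$, with $\delta$ fixed by $B(\kappa_1)\phi=0$. Put $\tilde q=2\kappa_1\sin\delta-q$. Then (3.5) holds again, and
$$\tilde u-u=\delta',\qquad \tilde u^2-u^2=-2(\kappa_1\cos\delta+\delta)'.$$
As $t\to\pm\infty$, $B\to X_0\pm\eta_1$. So $\tilde u\in L^2$, and $\eta_1$ is removed once.

In both cases $B(-\kappa)=JB(\kappa)J^{-1}$, and $\det B\ne0$ on $\Sigma$. Thus $\tilde u$ is reflectionless if $u$ is. A finite multi-soliton is a potential that finitely many such removals reduce to $0$. Reversing the steps is the usual dressing construction.

**Proposition 3.4.** *Every reflectionless real $v\in L^2$ is a multi-soliton. If it has no eigenvalues, then $v=0$.*

*Proof.* Suppose first that there are no eigenvalues, so that $H$ is entire. By Lemma 3.1(i), $H/(1+|\kappa|)$ is tempered. Apply Lemma A.1(a) on discs of fixed radius centered on $i\mathbb R$. This gives $H=O(|\kappa|)$ at infinity.

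Since $H/\kappa\to-\sigma_3$ as $\kappa\to+\infty$, we have $H=-\kappa\sigma_3+H_0(t)$, with $H_0$ continuous. The terms of order $\kappa$ in $H'=[X,H]$ show that the off-diagonal part of $H_0$ is $qJ$. Then $H^2=\kappa^2-1$ forces $q^2=1$. As $q$ is continuous and $q-1\in L^2$, we get $v=0$.

If there are finitely many eigenvalues, we remove them and apply the first case.

Otherwise, $H$ is meromorphic in $\mathbb C$, so $\kappa_j\to\infty$, while $\varepsilon_j\le R$. Thus all but finitely many eigenvalues are nonreal, and $\mathrm{Re}\,\kappa_j/\varepsilon_j\to1$. Remove successively all pairs with $j>N$, for $N$ large. By (3.9), $\sum\mathrm{Re}\,\kappa_j<\infty$. The resulting potentials converge uniformly, and weakly in $L^2$, to some $v^{(N)}$, and $\|v-v^{(N)}\|_\infty\to0$ as $N\to\infty$.

By Lemmas 3.1(ii) and 3.2, the matrix $H$ of $v^{(N)}$ is analytic in $\mathbb C$, except at the finitely many retained eigenvalues and their negatives. So $v^{(N)}$ is a finite multi-soliton. $\square$

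### 3.4 Positivity near the branch cut

We call a vector $\phi$ *positive* or *negative* according to the sign of $\mathrm{Im}(\phi_2\phi_1^*)$, and we write $m(\phi)=\phi_2/\phi_1$. For $\mathrm{Im}\,\kappa>0$, the vector $e_+$ is positive and $e_-$ is negative.

If $\phi$ is positive and $\chi$ is negative, then $\mathrm{Im}\,\mathcal G(\phi,\chi)$ is positive definite. Indeed, $\mathcal G_{11}=2/(m(\chi)-m(\phi))$, and real rotations preserve the signs.

**Lemma 3.5.** *Let $u=0$ for $t<0$, and choose $L\ge0$ with $\int_L^\infty u^2\le2$. There is a neighborhood $\mathcal N$ of $(0,1]$, depending on $u$ and $L$, such that for $\kappa\in\mathcal N$ with $\mathrm{Im}\,\kappa>0$:*

*(i) the right Jost solution is negative at $t=L$;*

*(ii) the left Jost solution is positive at $t=L$.*

*In addition:*

*(iii) the function $m=m(EZ(L))$ satisfies $\mathrm{Im}\,m(x+i0)<0$ for almost every $x\in(0,1)$.*

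*Proof.* (i) Apply the transformation of Section 3.3 to the right Jost solution, with $\kappa_1=\kappa$. Suppose that this solution is a multiple of a real vector at some $t\ge L$.

The imaginary part of $B(\kappa)\phi=0$ then gives $|S|=2\,\mathrm{Re}\,\kappa$. By (3.6), $\delta(t)=0$. Integrating (3.7) over $(t,\infty)$ and using (3.8), we obtain
$$\int_t^\infty u^2\ge2\omega_1+4\varepsilon+2s_3(t)\ge2\omega_1-4\,\mathrm{Re}\,\kappa.$$
As $\kappa\to x\in(0,1]$, the right side tends to $2\pi-4x>2$. This is a contradiction when $\kappa$ is close to $(0,1]$. The solution is negative for large $t$, so it remains negative down to $t=L$. The neighborhood obtained here does not depend on $u$.

(ii) Solutions satisfy $(\mathrm{Im}\,\phi_2\phi_1^*)'=2\,\mathrm{Im}\,\kappa\,\mathrm{Re}(\phi_1\phi_2^*)$. Starting from $\phi(0)=e_+$, we get
$$\mathrm{Im}(\phi_2\phi_1^*)(L)=\mathrm{Im}\,\zeta+O(\mathrm{Im}\,\kappa).$$
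By (2.3), $\mathrm{Im}\,\zeta\ge(\mathrm{Re}\,\kappa/\varepsilon)\,\mathrm{Im}\,\kappa$. Since $\varepsilon\to0$ as $\kappa$ approaches $(0,1]$, the first term dominates.

(iii) Work in a small upper half-disc centered at a point of $(0,1)$. Consider the truncated potentials $u\,1_{(L,s)}$. For them $a=Z_-(L)$, which does not vanish, by (i). The ratio
$$r=\frac{Z_+(L)}{Z_-(L)}=\frac{1-\zeta m}{m-\zeta}$$
is bounded uniformly in $s$. Both $a$ and $r$ are analytic up to the cut. On the cut, $|\zeta|=1$ and $p$ is imaginary, so the conservation of $\mathrm{Im}(\phi_2\phi_1^*)$ gives $|a|^{-2}=1-|r|^2$.

Lemma 3.1(i), applied to $1/a$, and (3.3) show that $\big|\log|a|\big|\le C(\mathrm{Im}\,\kappa)^{-5}$. After subtracting a real constant, $i\log a$ is thus polynomially bounded in $1/\mathrm{Im}\,\kappa$. Its imaginary part is nonnegative on the cut. Lemma A.1(b) now bounds
$$-\int\log(1-|r|^2)\,dx=2\int\log|a|\,dx$$
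on a smaller interval, uniformly in $s$.

As $s\to\infty$, the functions $r$ converge locally uniformly, so their boundary values converge weakly. By convexity and lower semicontinuity, the bound persists in the limit. Hence $|r|<1$ almost everywhere, which is equivalent to $\mathrm{Im}\,m<0$. $\square$

## 4. Propagation

We return to the solution $u(t,z)$, and set $K=\|u_0\|$ and $a_0(\eta)=a(\eta,0)$.

### 4.1 Eigenvalues and compactness

**Proposition 4.1.** *For each $z$ there is a positive measure $\mu_z$ on $[0,\infty)$, of mass at most $\|u_0\|^2-\|u(\cdot,z)\|^2$, such that*
$$a(\eta,z)=a_0(\eta)\exp\Big(\frac{\kappa^2}{2\eta}\int\frac{d\mu_z(\lambda)}{\lambda^2+\kappa^2}\Big). \tag{4.1}$$
*The function $h=a_0/a(\cdot,z)$ and its reciprocal are analytic and tempered, uniformly in $z$. The set of all translates of all the $u(\cdot,z)$ is relatively compact in $L^2_{\rm loc}$.*

*Proof.* Let $\Phi(t,z,\kappa)$ solve both equations of the Lax pair, with $\Phi(0,0)=I$. From the form of $X$ and $M$ for $t\le0$,
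$$\psi:=\Phi e_+=e^\vartheta EY,\qquad \vartheta=p-\Omega z. \tag{4.2}$$
By (3.1), the $(+,+)$ entry of $E^{-1}ME$ is
$$-\Omega+\frac1\eta\int\frac{\kappa^2\Delta D+\lambda\Delta V}{\lambda^2+\kappa^2}\,g\,d\lambda.$$
By (2.1), $\partial_z\int_0^tu=-\int(\Delta V/\lambda)\,g\,d\lambda$. Inserting both expressions in $\psi_z=M\psi$, we find, for $\varepsilon\ge R$,
$$\partial_z\log Y_+=\frac{\kappa^2}\eta\int\frac{Fg\,d\lambda}{\lambda^2+\kappa^2}+(E^{-1}ME)_{+-}\frac{Y_-}{Y_+}.$$
The last term is bounded and tends to zero as $t\to\infty$.

Integrate in $z$, and let $\mu_z$ be a vague limit of $2g\big(\int_0^zF\,dz'\big)d\lambda$ as $t\to\infty$. The bound on the mass follows from (2.5). This proves (4.1) for $\varepsilon\ge R$, and hence for all $\varepsilon>0$ by analyticity. Since
$$|\lambda^2+\kappa^2|=|\eta+i\gamma||\eta-i\gamma|\ge\varepsilon\max(1,|\eta|),$$
the exponent in (4.1) is at most $K^2(\varepsilon^{-1}+\varepsilon^{-2})$ in modulus. This proves the statement about $h$, and also completes the proof of Theorem 1.

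For real $\eta$, (4.1) shows that $\|u\|^2+2\eta\log a$ does not exceed its value at $z=0$. By (3.4),
$$\sup_z\int_{\mathbb R}\frac{k^2|\hat u(k,z)|^2}{k^2+4\eta^2}\,dk\to0,\qquad \eta\to\infty.$$
The Kolmogorov-Riesz theorem gives the compactness. $\square$

### 4.2 Simultaneous solutions and comparison formulae

Let $\chi=\Phi EZ(0,0)$. At $z=0$ this solution decays as $t\to+\infty$. It does so for every $z$, because $M$ is bounded uniformly in $t$. Determinants of solutions are conserved, so
$$\chi=he^{-\vartheta}EZ,\qquad \det(\psi,\chi)=a_0\det E,\qquad G=\mathcal G(\psi,\chi).$$
We will compare $H$ and $G$ with matrices built from other solutions.

First, let $H^0=\Phi X_0\Phi^{-1}=-\eta\,\mathcal G(\psi,\Phi e_-)J$. The matrix $\Phi(0,z)$ commutes with $X_0$. Hence $H^0$ is the conjugate of $X_0$ by the transfer matrix of $X$ from $0$ to $t$. It is therefore entire in $\kappa$, and it has the two symmetries of $H$. With $b=Z_+(0,0)$ we have $a_0\Phi e_-=\chi-b\psi$, which gives
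$$H^0=H-\frac b{\zeta a_0}\,e^{2\vartheta}(EY)(EY)^TJ. \tag{4.3}$$

Second, let $\phi$ be any solution of the Lax pair that is independent of $\chi$. Expanding $\phi$ in terms of $\psi$ and $\chi$, we obtain
$$\mathcal G(\phi,\chi)=G-\frac{2h^2\det(\phi,\psi)}{a_0\det E\,\det(\phi,\chi)}\,e^{-2\vartheta}(EZ)(EZ)^T. \tag{4.4}$$

The size of the exponentials in (4.3) and (4.4) is governed by
$$\mathrm{Re}\,\vartheta=\varepsilon\Big(t-T(\eta)z-|\eta|^{-2}\int_0^tu\Big),\qquad \Big|\int_0^tu\Big|\le K|t|^{1/2}. \tag{4.5}$$

### 4.3 A uniform bound on the branch cut

Fix $L$ and $\mathcal N$ as in Lemma 3.5 for the input $u_0$. Put $\Phi_L(t,z)=\Phi(t,z)\Phi(L,0)^{-1}$. This matrix is analytic near $(0,1]$ and real for real $\kappa$.

**Proposition 4.2.** *All eigenvalues in $\mathcal N$ are real. Each point of $(0,1]$ is the center of a disc in which, for $\mathrm{Im}\,\kappa>0$,*
$$|G|\le\frac C{\mathrm{Im}\,\kappa},\qquad \mathrm{Im}(\xi^TG\xi)\ge-C.$$
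*These bounds hold uniformly in $t$, $z$ and real unit vectors $\xi$.*

*Proof.* For $\kappa\in\mathcal N$ with $\mathrm{Im}\,\kappa>0$, Lemma 3.5 shows that $\psi(L,0)$ is positive and $\chi(L,0)$ is negative. Thus $a_0\ne0$ and $\mathrm{Im}\,G(L,0)>0$. Since
$$G(t,z)=\Phi_LG(L,0)\Phi_L^T,$$
the function $\xi^TG\xi$ is locally Herglotz in the sense of the Appendix.

By (2.3) and Lemma 3.1(i), with $\rho$ a small multiple of $\mathrm{Im}\,\kappa$,
$$\log|1/a_0|\le C(\mathrm{Im}\,\kappa)^{-5}. \tag{4.6}$$
The family $a_0G=h\,aG$ is tempered. Hence $\log|G|\le C|\mathrm{Im}\,\kappa|^{-5}$, uniformly in $t$ and $z$. Lemma A.1(b) and polarization complete the proof. $\square$

## 5. Limits along rays

**Theorem 5.1.** *Let $z_n\to\infty$, let $t_n$ be bounded below, and let $t_n/z_n\to\tau\in[0,\infty]$. Suppose that $u(\cdot+t_n,z_n)\rightharpoonup v$. Then every eigenvalue of $v$ is an eigenvalue of $u_0$ with delay $\tau$. If $\tau<\infty$, then $v$ is a multi-soliton, possibly zero.*

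*Proof.* A subscript $n$ denotes evaluation at $(t_n,z_n)$, and $H_v$, $G_v$ are evaluated at $t=0$. By Lemma 3.2 and Proposition 4.1, $H_n\to H_v$ locally uniformly away from $\Sigma$ and from the zeros of $a_0$. In particular, every eigenvalue of $v$ is a zero of $a_0$.

**Step 1: spectral points with $T>\tau$.** Let $O$ be a small disc, not centered at $\pm1$, such that $T\ge\tau+c$ on $O\setminus\Sigma$ for some $c>0$. By (4.5), $\mathrm{Re}\,\vartheta_n\le-c\varepsilon z_n/2$ in the right half-plane part of $O\setminus\Sigma$, for large $n$.

By (4.3) and the symmetries, $a_0H_n^0$ is tempered on $O\setminus\Sigma$, and $H_n^0-H_n\to0$ there, away from the zeros of $a_0$. The matrices $H_n^0$ are entire, so Lemma 3.1(ii) makes them locally bounded in $O$. Their limit continues $H_v$ analytically to $O$, and it is real for real $\kappa$.

This has three consequences.

- The potential $v$ has no eigenvalue with $T>\tau$.
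- If $\tau<\infty$, then $H_v$ is analytic near the whole imaginary axis, including $\kappa=0$.
- The matrix $G_v$ is purely imaginary at the points of $(0,1)$ where $T>\tau$.

**Step 2: eigenvalues with $T<\tau$.** Let $\eta_j$ be a zero of $a_0$ with $T(\eta_j)<\tau$. Take $\phi=\Phi e_-$ in (4.4). Then $\det(\phi,\chi)=-b\det E$. This does not vanish at $\eta_j$, because $Z(0,0)=(b,a_0)^T\ne0$.

Hence $\mathcal G(\phi,\chi)_n$ is analytic in a fixed disc about $\eta_j$. By (4.5), it converges to $G_v$ uniformly on the boundary of that disc. So $G_v$ has no pole at $\eta_j$. This proves the first assertion of the theorem.

**Step 3: points of the cut with $T<\tau$.** Work in a small upper half-disc centered at such a point of $(0,1)$. There $\mathrm{Re}\,\vartheta_n\ge c\varepsilon t_n$ for large $n$, and $t_n\to\infty$.

Let $\mathcal W$ be a compact subset of the open upper half-plane. For $w\in\mathcal W$ and a real unit vector $\xi$, define
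$$\phi_w=\Phi_L\begin{pmatrix}1\\w\end{pmatrix},\qquad f_n^w=\xi^T\mathcal G(\phi_w,\chi)_n\,\xi,\qquad f=\xi^TG_v\xi.$$
At $(L,0)$ the vector $\phi_w$ is positive and $\chi$ is negative. Thus $f_n^w$ is locally Herglotz. Moreover,
$$|\det(\phi_w,\chi)|\ge c|\chi(L,0)|\ge c\,\frac{|a_0\det E|}{|\psi(L,0)|}.$$
By (4.4) and (4.6), the $f_n^w$ are tempered, and $f_n^w\to f$ locally uniformly. Lemma A.1(b) gives $\mathrm{Im}\,f_n^w>-C$ in a smaller half-disc. The constant is independent of $n$ and of $w\in\mathcal W$, and the half-disc does not depend on $\mathcal W$.

Let $m(x)$ be the boundary value in Lemma 3.5(iii). Define
$$\theta(x,w)=\max_{y\in\mathbb R^2,\ |y|=1}\Big|\arg\Big(y^T\mathcal G\big((1,w)^T,(1,m(x))^T\big)\,y\Big)-\frac\pi2\Big|.$$
The matrix $\Phi_L$ is real on the cut. Hence, for every $n$ and almost every $x$,
$$\big|\arg(f_n^w(x)+iC)-\pi/2\big|\le\big|\arg f_n^w(x)-\pi/2\big|\le\theta(x,w).$$
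The functions $\arg(f_n^w+iC)$ are harmonic and uniformly bounded, so their boundary values converge weakly. Therefore
$$\big|\arg(f(x)+iC)-\pi/2\big|\le\theta(x,w)\quad\text{for almost every }x. \tag{5.1}$$

Now $\mathrm{Im}\,m(x)<0$ almost everywhere. At $w=m(x)^*$, the matrix in the definition of $\theta$ is $i$ times a real positive definite matrix. So $\theta(x,w)\to0$ as $w\to m(x)^*$.

Use (5.1) for a countable dense set of $w\in\mathcal W$. It follows that $\mathrm{Re}\,f(x)=0$ for almost every $x$ such that $m(x)^*$ is interior to $\mathcal W$. Exhausting the upper half-plane by such sets, we conclude that $\mathrm{Re}\,f=0$ almost everywhere on the diameter.

**Step 4: the stationary point.** At most one point of $(0,1)$ has $T=\tau$. By Steps 1 and 3, $\mathrm{Re}\,f=0$ almost everywhere on $(0,1)$. By Proposition 4.2, $\mathrm{Im}\,f>-C$ near any given point of $(0,1)$.

The function $\log(f+iC)-i\pi/2$ thus has a bounded imaginary part whose boundary values vanish almost everywhere. By the reflection principle, it continues analytically across the interval. So $G_v$ continues from above across all of $(0,1)$, with imaginary values there. Then $H_v=-\eta G_vJ$ is real on $(0,1)$. Since $H_v(\kappa^*)=H_v(\kappa)^*$, it is analytic across $(0,1)$.

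**Step 5: the branch point.** The eigenvalues of $v$ in $\mathcal N$ are real, and at most one real $\eta$ has delay $\tau$. Hence $H_v$ is analytic in a punctured disc about $\kappa=1$. Write $H_v=\sum_jH_js^j$ there, with $s=\kappa-1$.

On the circle $|s|=\rho$, Proposition 4.2 gives $|H_v|\le C\rho^{1/2}/|\mathrm{Im}\,\kappa|$. Also $|s^2-\rho^2|=2\rho\,|\mathrm{Im}\,\kappa|$. Thus $(s^2-\rho^2)H_v=O(\rho^{3/2})$ on this circle. Cauchy's estimate for the coefficient of $s^{j+2}$ yields
$$H_j-\rho^2H_{j+2}=O(\rho^{-j-1/2}).$$
Letting $\rho\to0$, we get $H_j=0$ for all $j\le-1$. The singularity is removable.

The segment $[-1,0)$ is covered by symmetry. If $\tau<\infty$, we have shown that $v$ is reflectionless, and Proposition 3.4 applies. $\square$

## 6. Soliton resolution

**Extraction of the profiles.** Put $r_n^0=u(\cdot,z_n)$. Suppose that we have constructed
$$r_n^N=r_n^0-\sum_{l\le N}v^l(\cdot-t_n^l),$$
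with $r_n^N(\cdot+t_n^l)\to0$ in $L^2_{\rm loc}$ for $l\le N$. Let $\alpha_N=\limsup_n[r_n^N]_\infty$. If $\alpha_N=0$, we stop.

Otherwise, along a subsequence, choose $t_n^{N+1}$ so that $r_n^N$ has norm at least $\alpha_N/2$ on $(t_n^{N+1},t_n^{N+1}+1)$. These positions diverge from all the previous ones. By Proposition 4.1, we may assume that $r_n^0(\cdot+t_n^{N+1})$ converges in $L^2_{\rm loc}$ to some $v^{N+1}$, with $\|v^{N+1}\|\ge\alpha_N/2$. The positions are bounded below, since $u=0$ for $t<0$.

The profiles occupy intervals that are eventually disjoint, so $\sum_l\|v^l\|^2\le K^2$. Hence $\alpha_N\to0$. We pass to a diagonal subsequence along which $t_n^l/z_n\to\tau_l\in[0,\infty]$ for every $l$.

**Identification of the profiles.** By Theorem 5.1, all eigenvalues of $v^l$ have delay $\tau_l$. If $\tau_l<\infty$, then $v^l$ is a nonzero multi-soliton. It has at least one eigenvalue, so $\tau_l>0$ and $\tau_l\ne\tau_*$.

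Each profile with $\tau_l>\tau_*$ satisfies $[v^l(\cdot-t_n^l)]_{\tau_*z_n}\to0$. Discarding these profiles gives parts (a) and (c) of Theorem 2.

**Counting the eigenvalues.** Let $\eta_j$ be an eigenvalue of $u_0$, and keep all the profiles for the moment. Applying Lemma 3.3(i) repeatedly, we obtain
$$a(\cdot,z_n)=a[r_n^N]\prod_{l\le N}a[v^l]+o(1),$$
locally uniformly in $\eta$. Pass to a further subsequence along which $a(\cdot,z_n)$ and $a[r_n^N]$ converge.

By Proposition 4.1, the limit of the left side vanishes at $\eta_j$ to the same order as $a_0$. For large $N$ and $n$, Lemma 3.3(ii) shows that $a[r_n^N]$ has no zeros in a fixed disc about $\eta_j$. By Hurwitz's theorem, neither does its limit.

The multiplicity of $\eta_j$ for $u_0$ is therefore the sum of its multiplicities for the $v^l$. Only profiles with $\tau_l=T(\eta_j)$ contribute to this sum. This proves (b) and completes the proof of Theorem 2. $\square$

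**Proof of Corollary 3.** By (b), each retained profile carries one simple real eigenvalue or one simple conjugate pair, and each $\eta_j$ occurs exactly once. Define
$$d(z)=\inf\Big\{\Big[u(\cdot,z)-\sum_js_j\Big]_{\tau_*z}+\sum_j\big|t_j/z-T(\eta_j)\big|\Big\}.$$
The infimum is over all solitons or breathers $s_j$ with eigenvalue $\eta_j$, and $t_j$ is a point where $|s_j|$ is largest. By Theorem 2, every sequence $z_n\to\infty$ has a subsequence along which $d\to0$. Hence $d(z)\to0$. $\square$

## 7. Final remarks

We have shown that the uninverted background of [1] is nonlinearly stable under real perturbations of any size. We have also shown that such perturbations resolve into the solitons and breathers determined by their eigenvalues.

The two parts of the continuous spectrum play different roles. On the imaginary $\kappa$-axis the atoms absorb the radiation, which is reflected in the divergence of the delay. On the cut there is no absorption, and the radiation disappears locally through dispersion. For this reason the error is measured in the uniformly local norm, and not in $L^2(\mathbb R)$.

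Theorem 5.1 also shows which of the four types of solutions in [1] can be produced by the inputs considered here. The limits are square integrable and have no singularity on $\Sigma$. So neither the periodic nor the rational solutions occur, even at the front and even for exceptional inputs. This agrees with the structural instability of algebraic solitons found perturbatively for the modified Korteweg-de Vries equation in [19].

The results have the following limitations. They give no rate of convergence, and they do not describe the field in the region $t/z\to\infty$. Inputs that extend to $t=-\infty$ are not covered. Finally, the reality of the field and the symmetry of the line are used both in the energy identity (2.5) and in the positivity argument of Section 3.4. We make no claim about complex inputs or shifted lines.

## Appendix

### A.1 Bounds near a line

Let $\Delta$ be a disc centered on $\mathbb R$, and put $I=\Delta\cap\mathbb R$ and $y=\mathrm{Im}\,\kappa$. We call $f$ *locally Herglotz* in $\Delta$ if
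$$f(\kappa)=\int_I\frac{d\nu(x)}{x-\kappa}+A(\kappa),$$
where $\nu$ is a finite positive measure and $A$ is analytic in $\Delta$ and real on $I$.

We use two examples. Each is extended to $y<0$ by reflection, and the radius of $\Delta$ is halved.

1. A function that is analytic in the upper half-disc and up to $I$, with $\mathrm{Im}\,f\ge0$ on $I$. Here $d\nu=\pi^{-1}\mathrm{Im}\,f\,dx$.
2. A function $\xi(\kappa)^T\mathcal H(\kappa)\xi(\kappa)$, where $\mathcal H$ is a symmetric analytic matrix with $\mathrm{Im}\,\mathcal H\ge0$ for $y>0$, and the vector $\xi$ is analytic in $\Delta$ and real on $I$. Indeed, $\mathcal H$ has a representation of the above form with a positive semidefinite matrix measure $\mu$. The difference quotients of $\xi$ are analytic, so one can take $d\nu=\xi(x)^Td\mu(x)\,\xi(x)$.

Part (a) of the following lemma is a special case of Levinson's theorem [18]. By rotation, it also applies near the imaginary axis.

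**Lemma A.1.** *Suppose that $\log|f|\le C|y|^{-N}$ in $\Delta\setminus I$, with $N\ge1$. There are a concentric disc $\Delta'$, depending only on $N$ and $\Delta$, and a constant $C'$, depending also on $C$, with the following properties.*

*(a) If $f$ is analytic in $\Delta$, then $|f|\le C'$ in $\Delta'$.*

*(b) If $f$ is locally Herglotz in $\Delta$, then $\nu(\Delta'\cap\mathbb R)\le C'$. Moreover, $|f|\le C'/y$ and $\mathrm{Im}\,f\ge-C'$ in the upper half of $\Delta'$.*

*Proof.* We may take $\Delta=\{|\kappa|<2\}$. Let $Q$ be the rhombus with vertices $\pm1$ and $\pm i\tan\frac\pi{8(N+1)}$, and let
$$W(\kappa)=\exp\big(-(1-\kappa^2)^{-N-1}\big).$$
In $Q$ we have $|\arg(1-\kappa^2)|\le\pi/(4(N+1))$. Therefore
$$|W|\le\exp\big(-|1-\kappa^2|^{-N-1}/\sqrt2\big).$$
On $\partial Q$ we have $|y|\ge c|1-\kappa^2|$. So $|Wf|$ is bounded on $\partial Q$ by a constant that depends only on $C$ and $N$. The maximum principle gives (a).

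In case (b), the theorems of Fubini and Cauchy give
$$\oint_{\partial Q}Wf\,d\kappa=-2\pi i\int_{-1}^1W\,d\nu.$$
Since $W>0$ on $(-1,1)$, this bounds $\nu([-1/2,1/2])$. The function
$$f-\int_{-1/2}^{1/2}\frac{d\nu(x)}{x-\kappa}$$
is analytic for $|\kappa|<1/2$ and obeys a bound of the same form as $f$. By (a), it is bounded in a smaller disc. The remaining assertions follow. $\square$
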